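\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dG}{d\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\n}{\mathsf n}
\newcommand{\s}{\mathbf s}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf Spontaneous magnetization at positive temperature for electrons in a lattice of potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider electrons in a periodic potential in $\R^3$, with the usual spin-orbit term and a repulsive, spin-independent pair potential which has a weak but unscreened Coulomb tail. We exhibit a crystal which is spontaneously magnetized at low positive temperature, in the thermodynamic limit. The spin-orbit coupling may be arbitrarily small. The proof reduces the problem to the Wannier functions of the lowest bands, with errors that are local and uniform in the volume, and then applies a variational form of the Peierls argument.
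\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The physical motivation}

According to Heisenberg \cite{He}, the spins in a magnet align because of electrostatic repulsion and the Pauli principle. Relativistic terms only select an axis. Verifying such a picture in a realistic quantum system is Problem 6 in Simon's list of 1984 \cite{Si}. Lieb and Mattis \cite{LM} had shown that the mechanism fails in dimension one.

The positive results known to us concern lattice models. Magnetized ground states of Hubbard models were found by Nagaoka \cite{Na}, Lieb \cite{Li}, Mielke \cite{Mi} and Tasaki \cite{Ta1,Ta2}; see \cite{KM,KNKA} for recent extensions. At positive temperature, long range order is known for anisotropic spin systems \cite{Ke} and for short range quantum perturbations of classical lattice models \cite{BKU,DFF}. These methods do not cover the Schr\"odinger operator, which has infinitely many bands, nor a Coulomb tail, which is not summable however small its coefficient.

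We prove spontaneous magnetization at positive temperature in the presence of both. Our starting point is the method of Aftalion and Helffer \cite{AH} for condensates in optical lattices. They project a minimizer on the lowest Wannier functions, control the remainder by the spectral gap, and obtain a discrete model from the tunneling effect. We do the same for a many-body Gibbs state, locally around each well.

\subsection{The model}\label{ssmodel}

\paragraph{The crystal.}
The \emph{trimer} based at $p\in\Z^3$ is the set $\{p,p+e_1,p+2e_1\}$. Let $d_1=e_1+e_2$, $d_2=e_1+e_3$, $d_3=e_1-e_2$. A \emph{molecule} consists of the $16$ trimers based at
\[
kd_1,\qquad kd_2,\qquad 3d_2+kd_3\qquad(0\le k\le5).
\]
We repeat it with periods $6d_1,6d_2,6d_3$, so that the base points fill three families of lines. One has $p_1-p_2-p_3\in12\Z$ on the first two families and $p_1+p_2-p_3\in12\Z$ on the third. From this one checks that distinct trimers do not overlap, and touch only when they are consecutive on a line. They are then joined by two bonds, each linking an end atom to a middle atom. Thus the molecules are indexed by $x\in\Z^3$, and only nearest neighbours touch. To each molecule we add a \emph{buffer} site at $(0,3,\frac32)$, at distance at least $\frac32$ from all other sites. A molecule and its buffer form a \emph{cell}.

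We dilate the first coordinate by $R\gg1$ and the other two by $R+\ell_1$, and we add $\ell(d_j-e_1)$ to the $j$-th period. The bonds then have length $R$ in a trimer, $R+\ell_1$ between trimers of one molecule, and $R+\ell_1+\ell$ between molecules. All other distances exceed $\sqrt2R-O(1)$. We write $\nu_1=e^{-\ell_1}$ and $\nu=e^{-\ell}$.

\paragraph{The wells.}
Let $v\le0$ be smooth, radial and compactly supported, and such that $-\Delta+v$ has ground state energy $-1$. Its normalized ground state $\varphi>0$ equals $c_0e^{-|y|}/|y|$ for large $|y|$. The tunneling energy is
\[
\tau=4\pi c_0^2e^{-R}/R .
\]
Each atom of a molecule carries the well $v$, except the atom at $3d_1$, which carries the slightly non-radial well $v_*$ of Lemma \ref{polar}. The buffer carries $(1-\delta)v$, where $\delta\int|v|\varphi^2=U\tau/2$ and $U>0$ is a parameter.

The sample is made of the cells $x\in\Lambda=\{1,\dots,L\}^3$. We call $V$ the sum of its wells and $\Omega$ the $2R$-neighbourhood of the convex hull of their centres $a$. On $L^2(\Omega;\mathbb C^2)$, with the Dirichlet condition, let
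\[
h=-\Delta+V-i\alpha\,\sigma\cdot(\nabla V\times\nabla)-\mu,\qquad \mu=-1+U\tau/2 .
\]

\paragraph{The interaction.}
Fix a continuous radial function $\theta\ge0$ with compact support and $\theta(0)>0$. The pair potential is
\[
w(y)=\frac{\eta+g\,\theta(y)}{|y|},\qquad g\iint\varphi(y)^2\,\frac{\theta(y-y')}{|y-y'|}\,\varphi(y')^2\,dy\,dy'=U\tau .
\]
This is a Coulomb law whose strength drops to $\eta$ at large distance, as in a dielectric. Each well carries a compensating smeared charge $z_a$, equal to $1$ in the molecules and to $\frac12$ on the buffers. Let $\varsigma=R^{-3}\varsigma_1(\cdot/R)\ge0$ be smooth and radial, of integral one and supported in $|y|\le R/100$, and let $w_l=\varsigma*\varsigma*|y|^{-1}$. On the fermionic Fock space we consider
\[
\mathbb H=\dG(h)+\sum_{i<j}w(y_i-y_j)-\eta\sum_i\sum_az_aw_l(y_i-a),\qquad \mathbb M=\tfrac12\dG(\sigma_3).
\]
The operator $\mathbb H$ commutes with the time reversal $\Theta$, and $\Theta$ changes the sign of $\mathbb M$. At temperature $\tau T$, the free energy in a Zeeman field $B$ is
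\[
\mathcal F_L(B)=-\tau T\log\Tr e^{-(\mathbb H-B\mathbb M)/(\tau T)} .
\]

\subsection{Main result}

\begin{theorem}\label{main}
For every sufficiently small $\alpha\ne0$, one can choose $\ell_1,\ell,U$ and $T_0,R_0>0$ such that the following holds. For $R\ge R_0$ and $0<T_1\le T_0$, there are $\eta_0,C>0$ such that
\begin{equation}\label{kink}
\mathcal F_L(B)\le\mathcal F_L(0)-7|B|L^3+CL^2
\end{equation}
for all $\eta\in[0,\eta_0]$, $T\in[T_1,T_0]$, $L\ge3$ and $B\in\R$. In particular, the Gibbs expectation of the total spin satisfies
\[
\liminf_{B\downarrow0}\ \liminf_{L\to\infty}\ L^{-3}\langle\mathbb M\rangle_{L,B}\ge7 .
\]
When $\eta=0$, this holds for all $T\in\,]0,T_0]$.
\end{theorem}

The second statement follows from \eqref{kink}, since $\mathcal F_L$ is concave and $\mathcal F_L'=-\langle\mathbb M\rangle$.

\begin{remark}\rm
This answers Simon's question in one model, and its limits should be stated. The potential is tailored, the wells are far apart, and $\eta$ is very small compared with $g$. Inside a molecule the order is ferrimagnetic, and it is the molecular moments which align. We use $\alpha\neq0$, and we prove nothing for the isotropic case or for point nuclei.
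\end{remark}

\subsection{The reduced models and the Coulomb tail}

There are two reductions. Projection on the Wannier functions gives a Hubbard model. Projection on the ground doublet of each molecule then gives a ferromagnetic Ising model, through superexchange \cite{An} made anisotropic by the spin-orbit term \cite{Mo}.

The errors are small per cell but extensive, so we only compare Hamiltonians which differ near a contour. Two arguments deal with the Coulomb tail. First, an obstacle problem for the free energy shows that the electrostatic potential stays inside the charge gap of the molecules. The buffers supply the restoring charge. Second, we reverse time on one side of the contour only. This is possible at a cost proportional to its area, once the electric field that couples the two sides has been weakly measured.

\subsection{Organization of the paper}

Section \ref{slin} treats the one-body problem and Section \ref{sdis} the discrete model. Section \ref{sred} justifies the reduction in Gibbs states. Section \ref{sflip} contains the reversal of a domain and the proof of Theorem \ref{main}.

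The parameters are chosen in the order $v_*$ and $\alpha$, $\nu_1$, $U$, $D$, $\nu$, $R$, $\eta$. Here $D\le1/\nu$ is an auxiliary constant, and we always assume $T\le\nu^2$. Constants $C,c$ do not depend on $D,\nu,R,\eta,T,L$, while $C_R$ may depend on $D,\nu,R$. A term $o(1)$ tends to $0$ as $R\to\infty$, uniformly in $L$, provided $\eta$ is small enough depending on $R$.

\section{Analysis of the linear model}\label{slin}

\subsection{The polar well}

The spin-orbit term of a radial well vanishes on radial functions. For small $\alpha$, the ground space of the well $v$ is therefore $\varphi\otimes\mathbb C^2$, with a gap above it. We write a Kramers pair of spinors as a $2\times2$ matrix, which is a real quaternion at each point.

\begin{lemma}\label{polar}
For small $\alpha\neq0$ there is a smooth compactly supported well $v_*$, close to $v$, with ground state energy $-1$ and the following property. For unit vectors $\omega$ with $\omega_3=0$, its ground pair satisfies
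\[
\varphi_*(r\omega)=\frac{e^{-r}}r\Big(A(\omega)e^{i\vartheta(\omega)\sigma_3}+O(1/r)\Big),
\]
where $A$ is close to $c_0$, $\vartheta$ is small and $\vartheta(e_1)\ne\vartheta(-e_2)$.
\end{lemma}

\begin{proof}
Take $v_*=(1+\lambda)(v+\beta v_1(r)y_2/r)$, where $\beta$ is small and $\lambda=O(\beta^2+\alpha^2)$ fixes the energy. As $(1-\Delta)\varphi_*$ has compact support, the expansion holds with amplitude $(4\pi)^{-1}\int e^{\omega\cdot y}(1-\Delta)\varphi_*$. The symmetry $y_3\mapsto-y_3$ makes this quaternion commute with $\sigma_3$ when $\omega_3=0$.

Write $\varphi_*=\varphi_0+i\alpha\sigma\cdot\zeta+O(\alpha^2)$ and $k=-\Delta+v+1$. Then $\varphi_0=\varphi+\beta\varphi_1(r)y_2/r+O(\beta^2)$, with $k(\varphi_1y_2/r)=-v_1\varphi y_2/r$. At first order in $\beta$,
\[
k\zeta_3=(\nabla v_*\times\nabla\varphi_0)_3=-\beta\,(v_1\varphi'-v'\varphi_1)\,y_1/r^2 .
\]
Let $j(r)y_1/r$ be the regular solution of $kf=0$. Since $\varphi$ spans the kernel of $k$, we can normalize $j\sim e^r/r$. The leading amplitude of $\zeta_3$ is a nonzero multiple of
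\[
\beta\,\omega_1\int j\,(v_1\varphi'-v'\varphi_1)\,r\,dr .
\]
Let $v_1\geq0$ be a fixed bump translated to a large radius $r_0$. The first term of the integral has size $1/r_0$ and the second is $O(e^{-r_0})$. Hence $\vartheta=c\,\alpha\beta\,\omega_1+O(\alpha\beta^2+\alpha^2)$ with $c\ne0$. We fix $\beta$ small, and then take $\alpha$ small.
\end{proof}

\subsection{The Wannier functions}

Let $\varphi_a$ be the ground pair of $v$ or $v_*$ centred at $a$. Let $M$ be the hermitian matrix with diagonal entries $-U/2$ in the molecules and $0$ on the buffers, and with entries $-1$, $-\nu_1$, $-\nu\nu_1$ on the three kinds of bonds. The two bonds of the polar well point along $e_1$ and $-e_2$, and for them we include the factor $c_0^{-1}A(\omega)e^{i\vartheta(\omega)\sigma_3}$. We set $\|f\|_a=\|e^{10|y-a|/R}f\|_{H^1}$.

\begin{proposition}\label{wannier}
There is $\gamma>0$ such that, for large $R$,
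\begin{equation}\label{gap}
h+C\sum_a|\varphi_a\rangle\langle\varphi_a|\ge\gamma(1-\Delta).
\end{equation}
Moreover, a spectral subspace of $h$ has an orthonormal basis of Kramers pairs $\phi_a$ satisfying
\begin{gather}
\|\phi_a-\varphi_a\|_a=o(1),\qquad\|e^{10|y-a|/R}h\phi_a\|\le C,\label{loc}\\
\tau^{-1}\langle\phi_a,h\phi_b\rangle=M_{ab}+o(1)e^{-10|a-b|/R}.\label{mat}
\end{gather}
The number $10$ can be replaced by any fixed constant.
\end{proposition}

\begin{proof}
We follow the usual multiple well analysis \cite{HS,Ou,FLW}. The IMS formula at scale $R$ and the gap of each well give \eqref{gap}.

Let $\tilde\varphi_a$ be $\varphi_a$ cut off between the radii $3R/2$ and $2R$. Then $\|h\tilde\varphi_a\|=O(\tau)$, and the Gram matrix is $1+o(1)$. If $b\neq a$ is a radial well, the mean value property for $1-\Delta$ gives
\[
\langle\tilde\varphi_b,h\tilde\varphi_a\rangle=-\int\big((1-\Delta)\varphi_b\big)\varphi_a+o(\tau)=-4\pi c_0\,\varphi_a(b)+o(\tau).
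\]
Two polar wells are never bonded. With the diagonal terms, this shows that the matrix of $h$ in the $\tilde\varphi_a$ is $\tau M+o(\tau)$.

These quasimodes and \eqref{gap} show that $h$ has exactly two eigenvalues per well below $\gamma$, all of size $O(\tau)$. Let $P$ be their spectral projection. Conjugation by $e^{\kappa|y-a|/R}$, with $\kappa$ fixed, is a relative perturbation of $h$ of size $O(1/R)$. So the resolvent is bounded in the weighted spaces on the circle $|z|=\gamma/2$. It follows that
\[
(1-P)\tilde\varphi_a=h^{-1}(1-P)h\tilde\varphi_a=O(\tau)
\]
in weighted $H^1$, and that replacing $\tilde\varphi_a$ by $P\tilde\varphi_a$ changes the matrix of $h$ by $O(\tau^2)$. We orthonormalize the $P\tilde\varphi_a$ by the inverse square root of their Gram matrix. This is $1+o(1)$ in the Banach algebra of exponentially decaying matrices. All these operations commute with $\Theta$.
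\end{proof}

\section{The discrete model}\label{sdis}

Consider the Hubbard model with hopping matrix $M$ and on-site repulsion $U$. On the polar wells the repulsion is the corresponding integral of $\varphi_*$, which is $U$ times a factor close to $1$. We write this model, up to a constant, as
\begin{equation}\label{hub}
\sum_xH_x+\sum_{\text{buffers}}Un_{a\uparrow}n_{a\downarrow}+\nu\sum_eK_e .
\end{equation}
Here $H_x$ describes the molecule $x$ and has lowest eigenvalue $0$, and $K_e$ is the hopping across the edge $e$ of $\Lambda$. The operator $H_x$ commutes with the particle number $N_x$ of the molecule and with the third component $S_x$ of its spin.

\begin{proposition}\label{molecule}
Let $\epsilon_0>0$. For $\nu_1$ small and then $U$ large, the following holds.
\begin{enumerate}
\item[(i)] The kernel of $H_x$ is spanned by two vectors $|\pm\rangle$, exchanged by $\Theta$, with $N_x=48$ and $S_x=\pm8$. In them, each well has mean occupation within $\epsilon_0$ of $1$. Moreover $H_x\ge2|N_x-48|$.
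\item[(ii)] Let $\Pi_x$ project on this kernel and let $\sigma_x=|+\rangle\langle+|-|-\rangle\langle-|$. For $e=\{x,x'\}$, put $\Pi_e=\Pi_x\Pi_{x'}$ and $G_e=(H_x+H_{x'})^{-1}(1-\Pi_e)$. Then
\begin{equation}\label{ising}
\Pi_eK_eG_eK_e\Pi_e=(c_e+J_e\sigma_x\sigma_{x'})\Pi_e,\qquad J_e\ge J>0,
\end{equation}
where $c_e$ and $J_e$ depend only on the direction of $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $U\to\infty$, changing the occupation of a well from $1$ costs at least $U/3$. By second order perturbation theory, the low spectrum of $UH_x$ converges, up to a constant, to that of $4\sum|M_{ab}|^2\,\mathbf S_a\cdot\mathcal R_{ab}\mathbf S_b$. After a rotation of the polar spin about $e_3$, all the $\mathcal R_{ab}$ are the identity except one. This one sits on a bond between two trimers and, by Lemma \ref{polar}, is a nontrivial rotation about $e_3$.

For $\nu_1=0$, each trimer has a ground doublet with total spin $\mathbf t$. On it $\mathbf S_a$ acts as $\lambda_a\mathbf t$, with $\lambda_a$ close to $\frac23$ at the ends and to $-\frac13$ in the middle. At first order in $\nu_1^2$, each bond between trimers thus contributes a positive multiple of $-\mathbf t\cdot\mathcal R\mathbf t'$. The untwisted terms connect all $16$ trimers, and are minimal exactly on the symmetric spin states. A symmetric state also minimizes the twisted term exactly when the two spins involved are never antiparallel along $e_3$. Only the two fully polarized states remain.

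Hence, for small $\nu_1$ and large $U$, the two lowest levels have $S_x=\pm8$ and are isolated. They are equal because $\Theta$ exchanges them. This proves (i).

Two hops change $S_x$ by at most $1$, so the left side of \eqref{ising} is diagonal in the vectors $|\pm\rangle|\pm\rangle$. It has the stated form because it commutes with $\Theta$. As $U\to\infty$, we have $UG_eK_e\Pi_e=K_e\Pi_e+O(1/U)$, and $\Pi_eK_e^2\Pi_e$ tends to the compression of $4\nu_1^2\sum(\frac14-\mathbf S_a\cdot\mathbf S_b)$, summed over the two bonds. Each bond joins an end atom to a middle atom, so $\lambda_a\lambda_b<0$ and $J_e>0$.
\end{proof}

We take for $\epsilon_0$ a small number depending only on the geometry, which is specified in Subsection \ref{sspot}.

\section{Justification of the reduction}\label{sred}

\subsection{Main result}

From now on energies are divided by $\tau$. Put $\ve=\eta/\tau$ and $w_s=(w-\eta w_l)/\tau$. By Newton's theorem, $0\le w_s\le C/|y|$ and $w_s$ is supported in $|y|\le R/50$. Also $w_s\ge c/|y|$ near $0$. Let $\cD$ be the Coulomb quadratic form and
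\[
\varrho=\varsigma*\Big(\sum_i\delta_{y_i}-\sum_az_a\delta_a\Big).
\]
We need a class of Hamiltonians that is stable under cutting. An \emph{admissible} Hamiltonian is defined by the following data:
\begin{itemize}
\item an open set $\cO\subset\Omega$, on which we impose the Dirichlet condition;
\item orthonormal Kramers pairs $\Phi=(\phi_a)$ in the domain of $h$ on $\cO$, satisfying \eqref{loc};
\item a matrix $M'$ equal to the right side of \eqref{mat}, with the bonds across each edge $e$ multiplied by some $s_e\in[0,1]$;
\item a function $\s:\Lambda\to\{0,+,-\}$, whose nonzero values are called \emph{pins}.
\end{itemize}
The errors $o(1)$ are understood to be bounded by one fixed function of $R$. Lattice operators act on Fock space through $c_a=c(\phi_a)$. With $P=\Phi\Phi^*$, $Q=1-P$ and $P_x^\pm=1(\pm S_x>0)$, we set
\begin{multline}\label{class}
H=\dG(\Phi M'\Phi^*+\tau^{-1}QhQ)+\sum_{i<j}w_s(y_i-y_j)\\
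+D\nu^2\sum_{\s_x\ne0}(1-P_x^{\s_x})+\frac\ve2\cD(\varrho,\varrho)-\frac\ve2w_l(0)N .
\end{multline}
Up to a constant, $\mathbb H/\tau$ is of this form. We call $H^{\rm lat}$ the operator \eqref{hub} with the factors $s_e$ and the pins added.

Let $\rho$ be the Gibbs state of $H$ at temperature $T$, let $F(H)$ be its free energy, and write $\|A\|_\rho=\rho(A^*A)^{1/2}$. Put $\chi_y(y')=\exp(-\sqrt{1+|y'-y|^2/R^2})$, and let $n_y$ be the number of particles in the ball $B(y,R)$. We shall bound the three finite quantities
\begin{gather*}
\cK=\sup_y\rho\big(\dG(Q\chi_y(1-\Delta)\chi_yQ)\big),\qquad \n=\sup_y\|n_y\|_\rho,\\
\cW=\sup_y\rho\Big(\sum_{i\ne j}Q_i\,\chi_y(y_i)^2w_s(y_i-y_j)\,Q_i\Big),
\end{gather*}
and the potential $u=\ve\,\varsigma*|y|^{-1}*\varrho$, which is a function of the positions. A \emph{local} operator is a polynomial, with bounded coefficients, in the $c_a,c_a^*$ of a bounded number of neighbouring cells.

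\begin{proposition}\label{reduction}
Uniformly over all admissible Hamiltonians:
\begin{enumerate}
\item[(i)] $\cK\le C\tau^2$, $\cW\le C\tau$, $\n\le CR^{3/2}$, and $\|\sup_{B(y,R)}|\nabla u|\,\|_\rho\le C_R\sqrt\ve$;
\item[(ii)] $\rho(A'[H,A])=\rho(A'[H^{\rm lat},A])+o(1)$ if $A,A'$ are local and $[N,A]=0$;
\item[(iii)] $\rho(1-\Pi_x)\le C\nu^2$.
\end{enumerate}
\end{proposition}

\subsection{Three inequalities}

The first is the energy-entropy inequality \cite[Theorem 5.3.15]{BR},
\[
\rho(A^*[H,A])\ge T\rho(A^*A)\log\frac{\rho(A^*A)}{\rho(AA^*)} .
\]
It implies, for every $t\ge0$,
\begin{equation}\label{eeb}
-\rho(A^*[H,A])\le Tt\,\rho(A^*A)+Te^{-t}\|A\|^2 .
\end{equation}

For the second, let $0\le m\le1$, $p=\rho(m^2)$ and $\omega=m\rho m/p$. Then
\begin{equation}\label{post}
\omega(H)-TS(\omega)\le F(H)+T\log\frac1p+\frac1{2p}\big|\rho([m,[m,H]])\big| .
\end{equation}
Indeed, $\tilde\omega=\rho^{1/2}m^2\rho^{1/2}/p$ has the same entropy as $\omega$. It satisfies $\tilde\omega\le\rho/p$, so its entropy relative to $\rho$ is at most $\log(1/p)$. The energies of $\omega$ and $\tilde\omega$ differ by the double commutator term.

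For the third, expand $QhQ=h-Ph-hP+PhP$. This gives
\[
H=\tau^{-1}\dG(h)+\mathcal V+\sum_jA_j .
\]
Here $\mathcal V$ is a function of the positions. The $A_j$ are number-conserving monomials in the $c(\phi_a)$, $c(h\phi_a)$ and their adjoints, with coefficients decaying exponentially in the distances between the wells. For real $f$ and $X=\dG(f)$, we may subtract from $f$ its value at one well when computing $[X,A_j]$. Hence \eqref{loc} gives
\begin{equation}\label{ims}
\tau^{-1}\rho(\dG(|\nabla f|^2))+\sum_j\|[X,[X,A_j]]\|\le C_R(1+\n)[f]^2,
\end{equation}
where $[f]^2=\sum_a\sup_ye^{-|y-a|/R}|\nabla f(y)|^2$. If $m=m(X)$, writing $m$ as a Fourier integral yields
\begin{equation}\label{ims2}
|\rho([m,[m,H]])|\le C_R(1+\n)[f]^2\,\|\widehat{m'}\|_{L^1}^2 .
\end{equation}

\subsection{Projection on the Wannier functions}

For $b\in L^1\cap L^2(\R^3)$, let $H_b$ be \eqref{class} with $\varrho$ replaced by $\varrho-b$. In this subsection and the next, $\rho$, $u$, $\cK$, $\cW$ and $\n$ refer to $H_b$. Let $u_y$ be $u(y)$ truncated to $[-1,1]$, and let $r_y=\sup\chi_y^{1/2}|u-u_y|$.

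\begin{lemma}\label{projection}
Assume that
\begin{equation}\label{hyp}
\sup_y\|r_y\|_\rho\le\tau^{10}(1+\n).
\end{equation}
Then the bounds on $\cK,\cW,\n$ and statement (iii) of Proposition \ref{reduction} hold. Moreover, if $A,A'$ are local operators near $y$ and $[N,A]=qA$, then
\begin{equation}\label{comm}
\rho(A'[H_b,A])=\rho(A'[H^{\rm lat},A])+q\,\rho(u_yA'A)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: mixed terms.} Split the field operator as $c(y)=c^P(y)+c^Q(y)$. Lattice operators $A$ commute with $c^Q$ up to a sign. Therefore
\[
\|c(Qf)A\|_\rho\le C\|A\|\,\|\chi_a^{-1}f\|\,\cK^{1/2},\qquad\int\chi_a^2\|c^Q(y)A\|_\rho^2\,dy\le C\|A\|^2\cK,
\]
while $\int\chi_a^2\|c^P(y)\|^2dy\le C$. Consider a term
\[
\int c^*(f_y)\,c^*(y)\,c(y)\,c(f'_y)\,dy,\qquad\|\chi_a^{-1}f_y\|\,\|\chi_a^{-1}f'_y\|\le C\chi_a(y)^2,
\]
possibly with one of $c^*(f_y)$, $c(f_y')$ missing. By the Cauchy--Schwarz inequality, its expectation is $O(1+\cK)$. It is $O(\cK^{1/2}+\cK)$ if one of its factors is restricted to ${\rm Ran}\,Q$. Both bounds survive multiplication on either side by local operators.

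Hardy's inequality and \eqref{loc} give $\|\chi_a^{-2}w_s(\cdot-y)\phi_a\|\le C\chi_a(y)^2$. So these bounds apply to every term of the short range interaction in which $w_s$ acts on some $\phi_a$.

Now cover $B(y,R)$ by $CR^3$ small cubes, in each of which $w_s\ge c$ between any two points. Using $\chi^2w_s\le2Q\chi^2w_sQ+2P\chi^2w_sP$ in the first variable, we obtain
\begin{equation}\label{nbound}
\n^2\le CR^3(1+\cK+\cW).
\end{equation}

\emph{Step 2: the upper bands.} Let $\chi=\chi_y$, and let $(e_k,\lambda_k)$ be the Dirichlet eigenpairs of $1-\Delta$ on $\cO$, with spin. Apply \eqref{eeb} to $A=c(Q\chi e_k)$ with $t=\gamma\lambda_k/(4\tau T)$, and sum over $k$. The right side is at most $\gamma\cK/(4\tau)+e^{-c/\tau}$. With $Z=Q\chi^2Q$, the left side is the real part of the expectation of
\begin{equation}\label{three}
\tau^{-1}\dG(ZhQ)+\sum_{i\ne j}Z_i\,w_s(y_i-y_j)+\sum_iZ_i\,u^{(i)}(y_i).
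\end{equation}
Here $u^{(i)}$ is the potential without the particle $i$, so that $|u^{(i)}-u|\le C\ve$.

If $f=Qf$, then $\langle\phi_a,\chi f\rangle=\langle(\chi-\chi(a))\phi_a,f\rangle$, and likewise with $\chi^2$. Since $\chi$ varies on the scale $R$, \eqref{loc} gives
\[
\|P\chi f\|+\|\chi^{-1}P\chi^2f\|_{H^1}=o(1)\|\chi f\| .
\]
The IMS formula and \eqref{gap} then yield ${\rm Re}\,ZhQ\ge\frac\gamma2Q\chi(1-\Delta)\chi Q$.

In the second term of \eqref{three}, we write $Zw_s=Q\chi^2w_sQ+Q\chi^2[w_s,P]$. The first part is the one that defines $\cW$. The second is $O(\cK^{1/2}+\cK)$ by Step 1.

In the third term, fix all particles except the $i$-th. The truncated constant $u_y^{(i)}$ commutes with $Z_i$ and contributes at least $-C\cK$. Since $\|\chi Q\chi^{-1}\|\le C$, the remainder is at most
\[
C\rho\Big((r_y+\ve)\sum_i\chi(y_i)\Big)\le C\tau^{10}(1+\n)^2 .
\]
Taking suprema over $y$ and using \eqref{nbound}, we find
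\[
\tau^{-1}\cK+\cW\le C(\cK^{1/2}+\cK)+\tau^9(1+\cW).
\]
This gives $\cK\le C\tau^2$ and $\cW\le C\tau$, and then $\n\le CR^{3/2}$.

\emph{Step 3: commutators.} By Leibniz's rule, it suffices to examine $[H_b,c_a]$ and its adjoint between two local operators. The operator $\dG(QhQ)$ commutes with $c_a$. In the short range interaction, the terms with a factor in ${\rm Ran}\,Q$ are $O(\tau)$ by Step 1. By \eqref{loc}, the other terms give the Hubbard repulsion, up to a summable error $o(1)$.

The Coulomb part is $-\int\bar\phi_a(y')u(y')c(y')\,dy'$. Its difference with $-u_yc_a$ has matrix elements between vectors $\xi',\xi$ bounded by $C\|r_y\xi'\|\,\|\dG(\chi_a)^{1/2}\xi\|$. Adding a particle changes $u_y$ and $r_y$ by $O(\ve)$. Hence their commutators with $c_a$ and $c_a^*$ are bounded by $C\ve(1+\dG(\chi_a))^{1/2}$. We may thus move them past local operators, and \eqref{hyp} gives \eqref{comm}.

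\emph{Step 4: excitations of a molecule.} Let $|k\rangle$ run over an eigenbasis of $H_x,N_x,S_x$ in ${\rm Ran}(1-\Pi_x)$. Apply \eqref{eeb} with $t=0$ to $A=|+\rangle\langle k|$, use \eqref{comm}, and sum over $k$. With $p=\rho(1-\Pi_x)$, we get
\[
\rho\big(H_x-|N_x-48|\big)\le C\nu\sqrt p+CD\nu^2p+CT+o(1).
\]
The left side is at least $\frac12\rho(H_x)\ge cp$. Since $T\le\nu^2$ and $D\nu\le1$, we get $p\le C\nu^2$.
\end{proof}

\subsection{The electrostatic potential}\label{sspot}

We now prove Proposition \ref{reduction}. If $\ve=0$, then $u=0$ and Lemma \ref{projection} applies. For $\ve>0$, we let $b$ minimize
\begin{equation}\label{obstacle}
F(H_b)+\|b\|_1+\frac\ve2\|b\|_2^2 .
\end{equation}
We first show that $H_b$ satisfies \eqref{hyp}, and then that $b=0$.

A minimizer exists. Indeed, $F(H_b)$ is bounded below because $\cD\ge0$. On bounded sets of $L^1\cap L^2$, the term $\cD(b,b)$ is weakly lower semicontinuous, and the potential of $b$ converges uniformly on $\Omega$ along weakly convergent sequences.

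Let $\bar\varrho=\rho(\varrho)$ and $\psi=\ve|y|^{-1}*(\bar\varrho-b)$, so that $\rho(u)=\varsigma*\psi$. The Euler--Lagrange equation is
\[
\ve b={\rm sgn}(\psi)\,(|\psi|-1)_+ .
\]
So $b$ is H\"older continuous, and $\psi$ is $C^2$ and vanishes at infinity. If $b\ne0$, the sign of $\Delta\psi$ at a maximum point $y_0$ of $|\psi|$ shows that
\begin{equation}\label{contact}
\|b\|_\infty=|b(y_0)|\le|\bar\varrho(y_0)|\le C(1+\n).
\end{equation}

\paragraph{Proof of \eqref{hyp}.}
Compare $b$ with $b+t\varsigma(\cdot-y)$ in \eqref{obstacle}. With $s=1+\ve\|b\|_\infty$, this gives
\begin{equation}\label{test}
F(H_b-t\,u(y))\ge F(H_b)-s|t|-C\ve t^2 .
\end{equation}
Let $m_1$ be a smooth step function, equal to $0$ below $1$ and to $1$ above $2$. For $k\ge\ve^{1/4}$, put $m=m_1((\pm u(y)-s)/k)$. The state $\omega$ of \eqref{post} satisfies $\omega(\pm u(y))\ge s+k$. We use it as a trial state in \eqref{test}, with $t=\pm\ve^{-1/2}$. Since $[\ve w_l(\cdot-y)]^2\le C_R\ve^2$, \eqref{post} and \eqref{ims2} give
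\[
\frac{k}{2\sqrt\ve}\le\log\frac1p+\frac{C_R(1+\n)\ve^2}{k^2p}.
\]
Hence the probability that $\pm u(y)>s+2k$ is at most
\[
e^{-k/(4\sqrt\ve)}+C_R(1+\n)\ve^{5/2}k^{-3}.
\]
Integrating over $k$ and using \eqref{contact}, we obtain
\begin{equation}\label{tail}
\|(|u(y)|-1)_+\|_\rho\le C_R(1+\n)\ve^{1/4}.
\end{equation}
Next, $|\Delta u(y)|\le C\ve(1+\|b\|_\infty+n_y)$. We apply the interior gradient estimate for the Laplacian on balls of radius $\ve^{-1/2}$, and take the norm $\|\cdot\|_\rho$. This yields
\[
\big\|\sup_{B(y,R)}|\nabla u|\,\big\|_\rho\le C_R(1+\n)\sqrt\ve .
\]
Together with \eqref{tail}, it proves \eqref{hyp} for small $\ve$. So Lemma \ref{projection} applies to $H_b$, and $\n\le CR^{3/2}$.

\paragraph{Proof that $b=0$.}
Suppose that $\psi(y_0)=\max|\psi|>1$. By \eqref{contact}, $y_0$ is within distance $R$ of $\Omega$. Choose a geometric constant $C_1$ so that $B(y_0,C_1R/2)$ contains a buffer.

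Since $|\psi|\le2$ and $|\Delta\psi|\le C_R\ve$, we have $|\nabla\psi|\le C_R\sqrt\ve$. So $\psi\ge1-o(1)$ and $b\ge0$ on $B(y_0,2C_1R)$. Let $G\geq0$ be the Green function of $B(y_0,C_1R)$ with pole at $y_0$. As $y_0$ is a maximum point, $\int G(\bar\varrho-b)\ge0$, and therefore $\int G\bar\varrho\ge0$. The function $f=R\,\varsigma*G$ is bounded and varies on the scale $R$. By \eqref{loc} and the bound on $\cK$, we deduce
\begin{equation}\label{sign}
\sum_af(a)\big(\rho(c_a^*c_a)-z_a\big)\ge-o(1),
\end{equation}
where a sum over the spin is understood.

On the atoms of the molecules, the bracket is at most $\epsilon_0+C\nu^2$ in absolute value. At a buffer $a$ with $f(a)\ne0$, we have $\rho(u(a))\ge1-o(1)$, so \eqref{tail} forces $\|u_a-1\|_\rho=o(1)$. Then \eqref{eeb} and \eqref{comm}, with $A=c_{a\sigma}$ and $t=0$, give $\rho(n_{a\sigma})\le T+o(1)$. So the bracket is below $-\frac14$ at these buffers.

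The sum $\sum_af(a)$ is bounded above, and $f$ is bounded below at one buffer, by purely geometric constants. This contradicts \eqref{sign} if $\epsilon_0$ and $\nu$ are small.

If $\psi(y_0)=-\max|\psi|<-1$, all signs are reversed and $u_a$ is close to $-1$. We then use $A=c^*_{a\uparrow}(1-n_{a\downarrow})$, which commutes with $H^{\rm lat}$. It shows that the buffer is empty with probability at most $T+o(1)$. The bracket exceeds $\frac14$, which is again a contradiction.

Hence $b=0$, and Proposition \ref{reduction} is proved. \qed

\section{Tunneling effects and the reversal of a domain}\label{sflip}

\subsection{Main results}

Let $F(\s)$ be the free energy of $\mathbb H/\tau$ with the pins $\s$ added. It increases when a pin is added. For $I\subset\Lambda$, let $\partial I$ be the set of edges of $\Lambda$ with exactly one end in $I$, and let $\s^I$ be obtained from $\s$ by reversing the pins in $I$.

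\begin{proposition}\label{pin}
Suppose that $\s_x=0$, and let $p_\pm=\rho(P_x^\pm)$ in the corresponding Gibbs state. Adding the pin $\pm$ at $x$ increases $F$ by at most
\[
T\log(1/p_\pm)+C\nu^3/p_\pm .
\]
In particular, one of the two signs costs at most $T\log3+C\nu^3$.
\end{proposition}

\begin{proposition}\label{flip}
Let $D$ be large, $\nu$ small, $R$ large, $T\geq T_1$ and $\eta$ small. If every edge of $\partial I$ has two opposite pins at its ends, then
\[
F(\s)\ge F(\s^I)+J\nu^2|\partial I| .
\]
The restriction $T\ge T_1$ is not needed when $\eta=0$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

We use the contours of Peierls \cite{Pe}. Let $\s^+$ pin the boundary cells of $\Lambda$ to $+$, and regard the cells outside $\Lambda$ as $+$. Let $\s^0$ have one more pin, equal to $-$, at an interior cell $x_0$. To \emph{query} an unpinned cell is to pin it with the cheaper sign of Proposition \ref{pin}.

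For any full assignment of signs, consider the unit faces which separate opposite signs. Each connected component of their union is the boundary of a finite set, and at least one of these sets contains $x_0$.

Starting from $\s^0$, we query $x_0+e_1,x_0+2e_1,\dots$ in turn. Whenever we meet a new separating face, we determine its whole component by querying the cells that touch the faces already found. We stop when we have found a component which encloses $x_0$. This must happen, since every such component crosses the ray. The number of steps along the ray is then at most a constant times the size of that component.

Let $\s$ be the final set of pins, and let $I$ be the symmetric difference of the sets bounded by the components found. Then $\partial I$ corresponds to the union of these components, $I$ contains no boundary cell, and we made at most $C|\partial I|$ queries. The two propositions give
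\[
F(\s^+)+J\nu^2|\partial I|\le F(\s^I)+J\nu^2|\partial I|\le F(\s)\le F(\s^0)+C(T+\nu^3)|\partial I| .
\]
Take $T_0=c\nu^2$, with $c$ and $\nu$ small. Then $F(\s^0)\ge F(\s^+)+\frac12J\nu^2$. Let $\rho^+$ be the Gibbs state with pins $\s^+$. Applying Proposition \ref{pin} once more, we get
\[
\rho^+(P_{x_0}^-)\le e^{-J\nu^2/(4T)}+C\nu .
\]
At the boundary cells, \eqref{pinned} below gives a bound $C/D$. With Proposition \ref{reduction}(iii), it follows that $\rho^+(S_x)$ is as close to $8$ as we wish, for every $x$.

By \eqref{loc} and the bound on $\cK$, $\rho^+(\mathbb M)$ equals the mean spin of the Wannier orbitals, up to $O(\alpha)+o(1)$ per cell. A buffer contributes at least $-\frac12$. Hence $\rho^+(\mathbb M)\ge7L^3$.

The pins $\s^+$ are a nonnegative perturbation of norm $O(L^2)$. So $\rho^+$, used as a trial state, gives \eqref{kink} for $B\ge0$. Time reversal gives it for $B\le0$. \qed

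\subsection{Proof of Proposition \ref{pin}}

Apply \eqref{post} with $m=P_x^\pm$. The new pin has zero energy in the state $\omega$. The projection $m$ commutes with all the terms of $H^{\rm lat}$ except the $K_e$ with $x\in e$. One hop cannot change the sign of $S_x=\pm8$, so $[m,K_e]$ is annihilated by $\Pi_x$ on both sides. By Proposition \ref{reduction}, the double commutator has expectation $O(\nu^3)$. Finally $p_++p_-\ge\rho(\Pi_x)\ge\frac23$. \qed

\subsection{Time reversal on one side}

The next lemma is related to the approximating Hamiltonian method of Bogolubov \cite{Bo}. Its entropy estimate is the classical bound on the information gained in a measurement \cite{Oz}.

\begin{lemma}\label{static}
Let the Fock space be the product of the Fock spaces of two disjoint regions. Let
\[
H=H_1+H_2-\tfrac12|X|^2,
\]
where $H_j$ acts in the region $j$ and conserves the particle number, and $X=(\dG(f_k))_{k\le n}$ with $f_k$ real and bounded. Let $H'$ be obtained by replacing $H_1$ by $\Theta H_1\Theta^{-1}$. Let $\rho$ be a state of finite energy and entropy which commutes with both particle numbers. Then there is a state $\rho'$, with the same law for each particle number, such that
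\[
\rho'(H')-TS(\rho')\le\bar\rho(H)-TS(\rho).
\]
Here $\bar\rho=\mathbb E\,e^{i\theta\cdot X}\rho\,e^{-i\theta\cdot X}$, and $\theta\in\R^n$ is a centred Gaussian vector with covariance $1/(4T)$.
\end{lemma}

\begin{proof}
For $z\in\R^n$, put
\[
m_z=(2\pi T)^{-n/4}e^{-|z-X|^2/(4T)},\qquad p(z)=\rho(m_z^2),\qquad\rho_z=m_z\rho m_z/p(z).
\]
Then $\int p\rho_z=\bar\rho$. Let $\rho_z'$ be the product of the two marginals of $\rho_z$, the first being time reversed, and let $\rho'=\int p\rho_z'$. Set $\Xi=\int p\,\rho_z'(|z-X|^2)$, and note that $\int p\,\rho_z(|z-X|^2)=nT$.

We write $-\frac12|X|^2=-\frac12|z-X|^2-z\cdot X+\frac12|z|^2$. The term $z\cdot X$ is a sum of time reversal invariant observables of the two regions, so it has the same expectation in $\rho_z$ and $\rho_z'$. Therefore
\begin{equation}\label{energy}
\rho'(H')=\bar\rho(H)+\tfrac12(nT-\Xi).
\end{equation}

Let $\kappa=-\int p\log p-\frac n2\log(2\pi T)$. The states $\tilde\rho_z=\rho^{1/2}m_z^2\rho^{1/2}/p(z)$ have the same entropy as $\rho_z$, and their average is $\rho$. We apply the monotonicity of relative entropy \cite{Lin} to the map $f\mapsto\rho^{1/2}f(X)\rho^{1/2}$ on densities relative to the law of $X$. It bounds $\int p\,S(\tilde\rho_z\|\rho)$ by the mutual information between $z$ and $X$:
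\[
S(\rho)-\int p\,S(\rho_z)\le\kappa-\frac n2 .
\]
Subadditivity gives $S(\rho_z')\ge S(\rho_z)$. Finally, we apply monotonicity to the measurement of $X$ in the states $\rho'_z$. Comparing the conditional law of $z$ with a Gaussian centred at $X$, we get
\[
S(\rho')-\int p\,S(\rho_z')\ge\kappa-\frac{\Xi}{2T}.
\]
So $TS(\rho')\ge TS(\rho)+\frac12(nT-\Xi)$, and \eqref{energy} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{flip}}

We cut the system along $\partial I$ in three steps, staying in the admissible class, and we reverse time in a fourth. Each well belongs to the side, $I$ or $I^c$, of its cell.

\paragraph{Step 1: removing the tunneling.}
We first check that the pins are effective. If $\s_x\ne0$, apply \eqref{eeb} with $t=0$ to $A=|\s_x\rangle\langle-\s_x|$. We have $A^*K_eA=0$, and $|\rho(A^*AK_e)|\le C\nu$ by Proposition \ref{reduction}(iii). Hence $D\nu^2\rho(A^*A)\le C\nu^2+T+o(1)$, and
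\begin{equation}\label{pinned}
\rho(\sigma_x)=\s_x+O(1/D).
\end{equation}

Now put $s_e=s$ for all $e\in\partial I$, and let $s$ vary in $[0,1]$. The derivative of the free energy is $\nu\sum_{e\in\partial I}\rho(K_e)$. For $e=\{x,x'\}$, the operator $Y=G_eK_e\Pi_e-\Pi_eK_eG_e$ satisfies
\[
[H_x+H_{x'},Y]=K_e\Pi_e+\Pi_eK_e .
\]
We insert it in $\rho([H,Y])=0$ and use Proposition \ref{reduction}(ii) and (iii). The left side above contributes $\rho(K_e)+O(\nu^2)$, and the pins contribute $O(D\nu^2)$. For $e'\ne e$, the commutator $[K_{e'},Y]$ changes the charge of a third molecule, so its expectation is $O(\nu)$. Also $\Pi_e[K_e,Y]\Pi_e$ is twice the operator \eqref{ising}. With \eqref{pinned}, we obtain
\[
\rho(K_e)=-2s\nu\,(c_e+J_e\s_x\s_{x'})+O(\nu/D+D\nu^2).
\]
We integrate over $s$, and then delete the remaining entries of $M'$ between the two sides. By \eqref{mat}, their sum is $o(1)|\partial I|$. The resulting Hamiltonian $H^{(1)}$ satisfies
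\begin{equation}\label{cut}
F(\s)=F(H^{(1)})-\nu^2\sum_{e\in\partial I}(c_e+J_e\s_x\s_{x'})+O\Big(\frac{\nu^2}D+D\nu^3\Big)|\partial I| .
\end{equation}

\paragraph{Step 2: localizing the Wannier functions.}
Choose a smooth partition $\sum_a\zeta_a^2=1$ of $\Omega$, with $|\nabla\zeta_a|\le C/R$, such that $\zeta_a=1$ on $B(a,R/4)$ and $\zeta_a$ is supported in $B(a,C_0R)$. Let $\mathcal A$ be the set of wells within distance $3C_0R$ of a well on the other side. Then $|\mathcal A|\le C|\partial I|$. For each side $E\in\{I,I^c\}$, put
\[
\zeta_E^2=\sum_{a\in E\setminus\mathcal A}\zeta_a^2,\qquad Y_E=\{\zeta_E=1\}\cup\bigcup_{a\in E\cap\mathcal A}B(a,R/10).
\]
Let $\xi_E$ be a smooth cutoff at scale $R$, supported in $Y_E$. We take it equal to $1$ on $B(a,R/20)$ for all $a\in E$, and at the points of $Y_E$ farther than $3C_0R$ from $\mathcal A$.

For $0\le s\le1$, we orthonormalize the functions $(1-s+s\xi_E)\phi_a$, $a\in E$, by the inverse square root of their Gram matrix. The resulting families satisfy \eqref{loc}. Since Proposition \ref{wannier} holds with any exponent, we also have
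\[
\|\partial_s\phi_a\|_a\le o(1)\,e^{-{\rm dist}(a,\mathcal A)/R}.
\]
At $s=1$ the Gram matrix does not mix the two sides, so $\phi_a$ is supported in $Y_E$ for $a\in E$.

We keep $M'$ and $\s$ fixed along this path. The derivatives of the lattice terms of \eqref{class} have total norm $o(1)|\mathcal A|$. The derivative of $\tau^{-1}\dG(QhQ)$ has expectation at most $C\tau^{-1}\cK^{1/2}\sum_a\|\partial_s\phi_a\|_a$, and $\cK^{1/2}\le C\tau$. So the final Hamiltonian $H^{(2)}$ satisfies
\[
F(H^{(2)})=F(H^{(1)})+o(1)|\partial I| .
\]

\paragraph{Step 3: separating the two sides.}
Let
\[
\cO_E=\big(\Omega\cap\{\zeta_E>0\}\big)\cup\bigcup_{a\in E\cap\mathcal A}B(a,R/5).
\]
The two sets $\cO_I$ and $\cO_{I^c}$ are at distance at least $R/20$. Let $H^{(3)}$ be the restriction of $H^{(2)}$ to their union $\cO$. It is admissible, and $F(H^{(3)})\ge F(H^{(2)})$ by the variational principle.

For the converse, let $\mathcal U_a$ be the unitary induced by a radial diffeomorphism from $B(a,C_0R)$ onto $B(a,R/5)$. We take it equal to the identity on $B(a,R/10)$ and obtained by scaling from a fixed one. Set
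\[
\cJ f=\zeta_If+\zeta_{I^c}f+\sum_{a\in\mathcal A}\mathcal U_a\zeta_af .
\]
The terms have disjoint supports, so $\cJ$ is an isometry, and it maps $H_0^1(\Omega)$ into $H^1_0(\cO)$. It acts only in the zone $\mathcal Z=\Omega\setminus(Y_I\cup Y_{I^c})$, which lies within distance $C_0R$ of $\mathcal A$. There $V$ and all the $\phi_a$ vanish.

We apply the second quantization of $\cJ$ to the Gibbs state of $H^{(2)}$. The entropy and the lattice terms are unchanged. The kinetic energy increases by at most $C\tau^{-1}\cK|\mathcal A|$.

Functions of the positions transform as if each particle in $\mathcal Z$ were moved at random by at most $CR$. The short range energy of a pair can only increase if both particles land in the same ball, one of them coming from $\mathcal Z$. It is then at most $C/|y-y'|\le C(w_s(y-y')+1)$, where $y,y'$ are the old positions. A particle in $\mathcal Z$ is in ${\rm Ran}\,Q$. So, as for \eqref{nbound}, the number of such particles near a given well has mean square at most $CR^3(\cW+\cK)$. The short range energy thus increases by at most
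\[
C\big(\cW+\n R^{3/2}(\cW+\cK)^{1/2}\big)|\mathcal A|=o(1)|\mathcal A| .
\]

In the Coulomb energy, the term linear in the displacements is at most $C_R\sqrt\ve\,|\mathcal A|$, by the bound on $\nabla u$. The change of $\varrho$ is the divergence of a field $\mathbf p$ supported near the displacements, so the quadratic term is at most $2\pi\ve\int|\mathbf p|^2$. Its expectation is at most $C_R\ve|\mathcal A|$. Hence
\[
F(H^{(3)})=F(H^{(2)})+o(1)|\partial I| .
\]

\paragraph{Step 4: the reversal.}
In $H^{(3)}$, the two sides are coupled only by $\ve w_l(y_i-y_j)$. Time reversal in $\cO_I$ reverses the pins in $I$ and preserves every other term of that side.

Let $\xi\geq0$ be a nonzero smooth radial function supported in the unit ball, and let $\xi_{z,\lambda}=\varsigma*\xi((\cdot-z)/\lambda)$. By scaling, as in \cite{FL},
\[
w_l(y-y')=c\int_0^\infty\frac{d\lambda}{\lambda^5}\int dz\;\xi_{z,\lambda}(y)\,\xi_{z,\lambda}(y').
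\]
Only the scales $\lambda\ge R/100$ couple the two sides. For these, put
\[
v_E=\sum_{a\in E}e^{-|a-z|/(100\lambda)},\qquad \kappa=(v_{I^c}/v_I)^{1/4},
\]
and let $f_{z,\lambda}$ be equal to $\kappa\,\xi_{z,\lambda}$ on $\cO_I$ and to $-\kappa^{-1}\xi_{z,\lambda}$ on $\cO_{I^c}$. Up to terms acting on one side and invariant under $\Theta$, the coupling equals
\[
-\frac{c\,\ve}2\iint\dG(f_{z,\lambda})^2\,\frac{d\lambda\,dz}{\lambda^5}.
\]
We approximate the coupling uniformly on $\Omega\times\Omega$ by finite Riemann sums, and apply Lemma \ref{static} to the Gibbs state $\rho$ of $H^{(3)}$. The error of approximation is an arbitrarily small multiple of $N^2$, so it disappears in the limit.

It remains to bound $(\bar\rho-\rho)(H^{(3)})$. The Gaussian average leaves $\mathcal V$ invariant. It adds $(4\tau T)^{-1}\sum_k\dG(|\nabla f_k|^2)$ to $\tau^{-1}\dG(h)$. On each $A_j$ it acts as a contraction semigroup, and changes it by at most $(8T)^{-1}\sum_k\|[X_k,[X_k,A_j]]\|$. Every $A_j$ lives on one side, so we may apply \eqref{ims} to each side separately. The contribution of $f_{z,\lambda}$ is at most
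\[
C_R\lambda^{-2}(\kappa^2v_I+\kappa^{-2}v_{I^c})=2C_R\lambda^{-2}\sqrt{v_Iv_{I^c}} .
\]
Join each cell of $I$ to each cell of $I^c$ by the path which changes one coordinate after the other. This path contains an edge $e\in\partial I$, and the pairs whose path uses a given edge have four free coordinates. Therefore
\[
v_Iv_{I^c}\le C_R\lambda^4\sum_{e\in\partial I}e^{-c|y_e-z|/\lambda},
\]
where $y_e$ is the position of the edge. It follows that $\int\sqrt{v_Iv_{I^c}}\,dz\le C_R\lambda^5|\partial I|$, and
\[
(\bar\rho-\rho)(H^{(3)})\le\frac{C_R\,\ve}T\,|\partial I|\int_{R/100}^\infty\frac{d\lambda}{\lambda^2}.
\]
For $T\ge T_1$ and small $\ve$, this is $o(1)|\partial I|$. When $\ve=0$, the two sides are independent and the reversal costs nothing.

\paragraph{Conclusion.}
By Steps 2, 3 and 4, the free energy of $H^{(1)}$ with pins $\s^I$ exceeds that with pins $\s$ by at most $o(1)|\partial I|$. We now write \eqref{cut} for $\s$ and for $\s^I$. On $\partial I$, the product of the two pins is $-1$ in the first case and $+1$ in the second. The constants $c_e$ cancel, and
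\[
F(\s)-F(\s^I)\ge\Big(2J\nu^2-\frac{C\nu^2}D-CD\nu^3-o(1)\Big)|\partial I| .
\]
We choose $D$ large, then $\nu$ small, then $R$ large, and finally $\eta$ small. \qed

\begin{thebibliography}{99}
\bibitem{AH} A. Aftalion and B. Helffer, On mathematical models for Bose--Einstein condensates in optical lattices (expanded version), arXiv preprint, October 2008.
\bibitem{An} P. W. Anderson, New approach to the theory of superexchange interactions, Phys. Rev. 115 (1959), 2--13.
\bibitem{Bo} N. N. Bogolubov, Jr., \emph{A Method for Studying Model Hamiltonians}, Pergamon, 1972.
\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, Comm. Math. Phys. 181 (1996), 409--446.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, second edition, Springer, 1997.
\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems I, J. Stat. Phys. 84 (1996), 455--534.
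\bibitem{FLW} C. Fefferman, J. Lee-Thorp and M. Weinstein, Honeycomb Schr\"odinger operators in the strong binding regime, Comm. Pure Appl. Math. 71 (2018), 1178--1270.
\bibitem{FL} C. Fefferman and R. de la Llave, Relativistic stability of matter I, Rev. Mat. Iberoamericana 2 (1986), 119--213.
\bibitem{He} W. Heisenberg, Zur Theorie des Ferromagnetismus, Z. Phys. 49 (1928), 619--636.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Multiple wells in the semi-classical limit I, Comm. Partial Differential Equations 9 (1984), 337--408.
\bibitem{KM} H. Katsura and T. Miyao, Stability of Kollar--Strack--Vollhardt ferromagnetism under Holstein and quantized radiation couplings, arXiv:2611.40300.
\bibitem{Ke} T. Kennedy, Long range order in the anisotropic quantum ferromagnetic Heisenberg model, Comm. Math. Phys. 100 (1985), 447--462.
\bibitem{KNKA} T. Kitamura, H. Nakai, H. Katsura and R. Arita, Quantum-geometry-driven exact ferromagnetic ground state in a nearly flat band, arXiv:2603.01922.
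\bibitem{Li} E. H. Lieb, Two theorems on the Hubbard model, Phys. Rev. Lett. 62 (1989), 1201--1204.
\bibitem{LM} E. H. Lieb and D. Mattis, Theory of ferromagnetism and the ordering of electronic energy levels, Phys. Rev. 125 (1962), 164--172.
\bibitem{Lin} G. Lindblad, Completely positive maps and entropy inequalities, Comm. Math. Phys. 40 (1975), 147--151.
\bibitem{Mi} A. Mielke, Ferromagnetic ground states for the Hubbard model on line graphs, J. Phys. A 24 (1991), L73--L77.
\bibitem{Mo} T. Moriya, Anisotropic superexchange interaction and weak ferromagnetism, Phys. Rev. 120 (1960), 91--98.
\bibitem{Na} Y. Nagaoka, Ferromagnetism in a narrow, almost half-filled $s$ band, Phys. Rev. 147 (1966), 392--405.
\bibitem{Ou} A. Outassourt, Comportement semi-classique pour l'op\'erateur de Schr\"odinger \`a potentiel p\'eriodique, J. Funct. Anal. 72 (1987), 65--93.
\bibitem{Oz} M. Ozawa, On information gain by quantum measurements of continuous observables, J. Math. Phys. 27 (1986), 759--763.
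\bibitem{Pe} R. Peierls, On Ising's model of ferromagnetism, Proc. Cambridge Philos. Soc. 32 (1936), 477--481.
\bibitem{Si} B. Simon, Fifteen problems in mathematical physics, in \emph{Perspectives in Mathematics}, Birkh\"auser, 1984, 423--454.
\bibitem{Ta1} H. Tasaki, From Nagaoka's ferromagnetism to flat-band ferromagnetism and beyond, Prog. Theor. Phys. 99 (1998), 489--548.
\bibitem{Ta2} H. Tasaki, Ferromagnetism in the Hubbard model: a constructive approach, Comm. Math. Phys. 242 (2003), 445--472.
\end{thebibliography}

\end{document}
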